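\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}^d}
\newcommand{\Bs}{\mathbb{B}^d_*}
\newcommand{\BR}{R\,\overline{\mathbb{B}^d}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\hP}{\widehat{\mathrm{P}}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\hQ}{\widehat{\mathbf{Q}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\muk}{\mu_d^{(k)}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Martingale Proof of the Consistency Rates\\ in Nonparametric Vector Quantile Autoregression}
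\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vector quantile autoregression describes the next value of a multivariate time series by its conditional center-outward quantiles. Gonz\'alez-Sanz, Hallin, and Yao (2025) estimate these quantiles by transporting a grid to a Nadaraya--Watson estimator of the transition law, and give consistency rates. We provide a short proof of these rates. The kernel weights are predictable, so the stochastic error is a martingale, and neither a concentration inequality for Markov chains nor a spectral assumption is needed. A pointwise convexity inequality then carries the rate over to the quantiles, in expectation and without random localization. We also give short proofs of the two consistency theorems of that paper.
\end{abstract}

\section{Introduction}

Quantile autoregression (Koenker and Xiao, 2006) aims at the whole law of the next observation given the past. For vector-valued series, it requires a multivariate notion of quantile. Measure transportation supplies one (Chernozhukov et al., 2017; Hallin et al., 2021), on which del Barrio et al.\ (2022) based a nonparametric quantile regression method for independent data.

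Gonz\'alez-Sanz, Hallin, and Yao (2025), henceforth GHY, extended that method to stationary Markov processes. They establish consistency at a fixed current value and at the last observation (their Theorems 3.1 and 3.2). Their main result (Theorem 3.4) gives rates, both for the estimated transition law and for its quantiles.

Their proof of the rates, the only one we know of, has two parts. The first compares the kernel estimator with two auxiliary measures, splits the sample into two chains of pairs, and applies to each the Hoeffding inequality for Markov chains of Fan et al.\ (2021), under a spectral assumption. The second, modeled on Deb et al.\ (2021), bounds the quantile error on a random set where both the true and the estimated quantiles avoid the singularities of the transport. A covering argument and the consistency theorem then lead to fixed sets, with a bound in probability.

The objective of this note is to shorten both parts. In the first, we center each observation at its \emph{conditional} mean. The supremum over test functions then concerns a martingale, which needs no dependence assumption, and mixing enters only through the variances of $d+1$ real sums. In the second, we localize in the unit ball rather than in the sample space, so that the position of the estimator no longer matters. The resulting theorem has a weaker dependence assumption and a stronger conclusion than the original. Like GHY, we use duality, chaining, Bronshtein's entropy bound, and the regularity of center-outward quantiles. We use none of their lemmas. Some smoothness and moment conditions appear in their proofs but not in their statements; we state these explicitly (Remarks~\ref{rem:cons} and~\ref{rem:hyp}).

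The tools have antecedents. Martingale noise in kernel autoregression is studied by Delattre and Ga\"iffas (2011), among others. The exponential bound is that of Hoeffding (1963) and Azuma (1967), and van de Geer (2002) combines it with chaining. Our transport estimate is a local form of the stability bounds for Lipschitz maps of Gigli (2011), Li and Nochetto (2021), Deb et al.\ (2021), and Ghosal and Sen (2022). For arguments organized, like ours, around the Fenchel--Young gap, see Carlier (2023) and Ford (2026). Lemma~\ref{lem:qual} adapts to barycenters a monotonicity argument found in Zemel and Panaretos (2019) and Segers (2022).

\paragraph{Outline of the paper.} Section 2 recalls the population concepts. Section 3 defines the estimator and states the results, first on consistency and then on rates. The proofs are in the appendix. Section~\ref{app:rates}, which proves the main theorem, does not depend on Section~\ref{app:cons}.

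\section{Center-Outward Quantiles}

Write $\B$ for the open unit ball of $\R^d$, $\Bs:=\B\setminus\{0\}$, and $\nu f:=\int f\dd\nu$. Let $\mu_d$ be the law of a vector whose direction and length are independent and uniform on the unit sphere and on $[0,1]$, respectively.

\begin{definition}
The \emph{center-outward quantile function} of a probability measure $\rP$ on $\R^d$ is the a.e.\ unique gradient $\Q=\nabla\varphi$ of a convex function on $\B$ that pushes $\mu_d$ forward to $\rP$ (McCann, 1995). We denote by $\pi$ the law of $(U,\Q(U))$, where $U\sim\mu_d$. We call $\rP$ \emph{regular} if its support is convex and it has a density that is continuous and bounded away from zero on that support.
\end{definition}

Let $\cC$ be the class of convex $1$-Lipschitz functions $f:\R^d\to\R$ with $f(0)=0$. Beyond textbook facts, we use three published results.
\begin{itemize}
\item[(F1)] (McCann, 1995, Lemma 9 and Corollary 14.) Cyclical monotonicity of the support is preserved under weak limits, and $\pi$ is the only coupling of $\mu_d$ and $\rP$ with cyclically monotone support.
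\item[(F2)] (del Barrio et al., 2020; del Barrio and Gonz\'alez-Sanz, 2024; both extend Figalli, 2018.) If $\rP$ is regular, then $\varphi$ is differentiable on $\Bs$ and $\Q$ is a homeomorphism from $\Bs$ onto $\operatorname{int}(\operatorname{supp}\rP)\setminus\partial\varphi(0)$. If, in addition, the density is $C^2$ in the interior of the support, then $\Q$ is $C^1$ on $\Bs$.
\item[(F3)] (Bronshtein, 1976.) For $0<\epsilon\le R$, the class $\cC$ has an $\epsilon$-net for the uniform norm on $\BR$ with at most $\exp\{C_d(R/\epsilon)^{d/2}\}$ elements.
\end{itemize}

\section{Estimation and Prediction}

\subsection{Empirical quantiles}

Let $u_1,\dots,u_k\in\B$, $k=k(T)$, be a deterministic grid whose empirical measure $\muk$ converges weakly to $\mu_d$ as $T\to\infty$. Given a finitely supported probability measure $\hP$, let $\hat\pi$ be an optimal coupling of $\muk$ and $\hP$ for the quadratic cost. The \emph{empirical quantile function} of $\hP$ is defined at the gridpoints by
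\[
\hQ(u_i):=\int y\,\hat\pi(\mathrm{d}y\mid u_i).
\]
The support of $\hat\pi$ is cyclically monotone, so by averaging $\langle\hQ(u_i)-\hQ(u_j),u_i-u_j\rangle\ge0$. Off the grid, $\hQ$ denotes any monotone extension to $\B$. All choices are assumed measurable.

Let $\{X_t\mid t\in\mathbb Z\}$ be a strictly stationary Markov process of order one in $\R^d$. Its marginal law has density $p_1$, and the law $\rP_z$ of $X_{t+1}$ given $X_t=z$ has density $p(\cdot|z)$ and quantile function $\Q(\cdot|z)$. Put $p_{1,2}(z,y):=p_1(z)p(y|z)$. For a kernel $K$, a bandwidth $h=h(T)$, and $x\in\R^d$, define
\begin{equation}\label{eq:NW}
K_t:=K\Big(\frac{X_t-x}{h}\Big),\qquad S:=\sum_{t=1}^{T-1}K_t,\qquad \hP_x:=\frac1S\sum_{t=1}^{T-1}K_t\,\delta_{X_{t+1}},
\end{equation}
with $\hP_x:=\delta_{X_1}$ if $S=0$. The estimator $\hQ_T(\cdot|x)$ of GHY is the empirical quantile function of $\hP_x$.

\subsection{Consistency}

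Let $\mathcal F_{\le t}$ and $\mathcal F_{\ge t}$ be the $\sigma$-fields generated by $\{X_s\mid s\le t\}$ and $\{X_s\mid s\ge t\}$. Denote by $\rho(m)$ the maximal correlation, and by $\alpha(m)$ the strong mixing coefficient, between $\mathcal F_{\le0}$ and $\mathcal F_{\ge m}$. For variables $U$ and $V$ measurable with respect to these two $\sigma$-fields,
\begin{equation}\label{eq:cov}
|\operatorname{Cov}(U,V)|\le\rho(m)\|U\|_2\|V\|_2,\qquad
|\operatorname{Cov}(U,V)|\le4\alpha(m)\|U\|_\infty\|V\|_\infty .
\end{equation}

\begin{assumption}\label{A:reg}
$\rP_z$ is regular for every $z$ in the support of the law of $X_1$.
\end{assumption}

\begin{assumption}\label{A:ker}
$K\ge0$, $\|K\|_\infty<\infty$, and $\int K(v)\dd v=1$.
\end{assumption}

\begin{assumption}\label{A:mix}
As $T\to\infty$, $h\to0$, and either
(a) $\sum_m\rho(m)<\infty$ and $Th^d\to\infty$, or
(b) $\sum_m\alpha(m)<\infty$ and $Th^{2d}\to\infty$.
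\end{assumption}

The passage from laws to quantiles is deterministic.

\begin{lemma}\label{lem:qual}
Let a sequence of finitely supported probability measures converge weakly, as $T\to\infty$, to a regular $\rP$. Then their empirical quantile functions $\hQ_T$ converge to $\Q$ uniformly on compact subsets of $\Bs$.
\end{lemma}

For bounded continuous $f$, put $r_f(z):=p_1(z)\,\rP_zf$.

\begin{theorem}\label{thm:cons}
Let Assumptions \ref{A:reg}--\ref{A:mix} hold, and let $\cK\subset\Bs$ be compact.
\begin{itemize}
\item[(i)] If $p_1(x)>0$ and every $r_f$ is bounded and continuous at $x$, then
\[\sup_{u\in\cK}\|\hQ_T(u|x)-\Q(u|x)\|\xrightarrow{\ \PP\ }0.\]
\item[(ii)] With no further condition,
\[\sup_{u\in\cK}\|\hQ_T(u|X_T)-\Q(u|X_T)\|\xrightarrow{\ \PP\ }0.\]
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:cons}
These are Theorems 3.1 and 3.2 of GHY, who assume exponential decay of $\rho$ or $\alpha$ and, for (ii), a locally bounded transition density. The condition on $r_f$ in (i) is used in the proof of their Lemma 3.2. Some such condition is necessary, since $\rP_x$ can be changed at a single $x$ without changing the law of the process.
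\end{remark}

\subsection{Consistency rates}

For compactly supported probability measures, define
\[
d_\cC(\nu,\nu'):=\sup_{f\in\cC}|\nu f-\nu'f|.
\]
The semimetric $d_{\rm BLC}$ of GHY uses convex $1$-Lipschitz functions bounded by one. As in their proof, these must be taken on a compact domain carrying the measures, say a ball, because on all of $\R^d$ they would be constant. Each such function has a convex $1$-Lipschitz extension to $\R^d$, and $\cC$ is uniformly bounded on the ball. Hence $d_{\rm BLC}$ and $d_\cC$ agree up to constant factors.

The first of our two lemmas is a quantitative counterpart of Lemma~\ref{lem:qual}.

\begin{lemma}\label{lem:stab}
Let $\rP$ be regular, with a density that is $C^2$ in the interior of its support, and let $\hP$ be finitely supported. Suppose that both are carried by $\BR$. For every compact $\cK\subset\Bs$,
\[
\int_\cK\|\hQ-\Q\|^2\dd\muk\le C\big\{d_\cC(\hP,\rP)+d_\cC(\muk,\mu_d)\big\},
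\]
where $C$ depends only on $\rP$, $R$, and $\cK$.
\end{lemma}

The second involves neither mixing nor smoothness. Put
\[
M(f):=\sum_{t=1}^{T-1}K_t\big\{f(X_{t+1})-\rP_{X_t}f\big\},\qquad
\omega_d(n):=\begin{cases}n^{-1/2}&\text{if }d<4,\\ n^{-1/2}\log n&\text{if }d=4,\\ n^{-2/d}&\text{if }d>4.\end{cases}
\]

\begin{lemma}\label{lem:mart}
Let Assumption \ref{A:ker} hold, and suppose that $\|X_1\|\le R$ a.s.\ and $n:=\E S\ge2$. Then
\[
\E\sup_{f\in\cC}|M(f)|\le C\,n\,\omega_d(n),
\]
where $C$ depends only on $d$, $R$, and $\|K\|_\infty$.
\end{lemma}

The bias is controlled by the usual second-order conditions.

\begin{assumption}\label{A:rate}
(a) $\|X_1\|\le R$ a.s., $p_1(x)>0$, and $\int vK(v)\dd v=0$.
(b) $\int\|v\|^2K(v)\dd v<\infty$, the density $p_1$ is bounded, and, on some ball centered at $x$, the functions $z\mapsto p_{1,2}(z,y)$ are bounded in $C^{1,1}$ norm uniformly in $y$.
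\end{assumption}

We can now state the main result. The symbol $\lesssim$ denotes inequality, for large $T$, up to a constant that does not depend on $T$, $h$, or the grid.

\begin{theorem}\label{thm:rates}
Under Assumptions \ref{A:reg}, \ref{A:ker}, \ref{A:mix}(a), and \ref{A:rate},
\begin{equation}\label{eq:law}
\E\,d_\cC(\hP_x,\rP_x)\lesssim\gamma(T,h,d):=\omega_d(Th^d)+h^2 .
\end{equation}
If, moreover, $p(\cdot|x)$ is $C^2$ in the interior of its support, then, for every compact $\cK\subset\Bs$,
\begin{equation}\label{eq:quant}
\E\int_\cK\|\hQ_T(u|x)-\Q(u|x)\|^2\dd\muk(u)\lesssim\gamma(T,h,d)+d_\cC(\muk,\mu_d).
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{thm:rates} contains the three assertions of Theorem 3.4 in GHY. The first is \eqref{eq:law}, with the same $\gamma$. Their part (i) is \eqref{eq:quant} with $\cK$ replaced by the random set
\[
\mathcal V_T=\Q(\cdot|x)^{-1}(\cK')\cap\hQ_T(\cdot|x)^{-1}(\cK'),
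\]
where $\cK'$ is a compact subset of $\operatorname{int}(\operatorname{supp}\rP_x)$ disjoint from the median set $\partial\varphi(0)$ of $\rP_x$. By (F2), $\cK:=\Q(\cdot|x)^{-1}(\cK')$ is a compact subset of $\Bs$, and it contains $\mathcal V_T$. Their part (ii) is the $\mathcal O_\PP$ version of \eqref{eq:quant}, which follows by Markov's inequality.
\end{remark}

\begin{remark}
GHY assume that the transition operator of the chain of consecutive disjoint pairs has norm at most $\delta<1$ on centered square-integrable functions. Applied to functions of the earlier member of a pair, this gives the same bound for the one-step operator $g\mapsto\rP_{\cdot}\,g$. By the Markov property, $\rho(m)\le\delta^m$, which is summable.

The martingale argument also repairs a step of their proof. The normalized kernel terms have size $h^{-d}$, so the Hoeffding inequality for Markov chains yields a variance proxy of order $1/(Th^{2d})$. The proof continues with $1/(Th^d)$, which \eqref{eq:law} requires. Lemma~\ref{lem:mart} produces the effective sample size $\E S\asymp Th^d$ directly.
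\end{remark}

\begin{remark}\label{rem:hyp}
Assumption \ref{A:rate}(b) is absent from the statement in GHY, but their bound on the bias uses a globally $C^{1,1}$ density $p_{1,2}$ and a finite second moment of $K$, which imply it. Neither smoothness in $z$ nor the moment condition can be dropped.

To see this, take $d=1$, $x=0$, and $p(y|z)=\frac12+\frac14g(z)y$ on $[-1,1]^2$, with $g(z)=|z|$ or $g(z)=z^2$. This chain satisfies the hypotheses they state, and $\rP_z$ has mean $g(z)/6$. For fixed $h$ and $T\to\infty$, the mean of $\hP_0$ converges to a quantity of exact order $\int_{|v|\le1/h}K(v)g(hv)\dd v$. This is not $O(h^2)$ if $g(z)=|z|$, nor if $g(z)=z^2$ and $\int v^2K(v)\dd v=\infty$. In both cases \eqref{eq:law} fails when $h\to0$ slowly enough.
\end{remark}

\appendix
\section{Appendix: Proofs}

\subsection{Consistency of the estimated quantiles}\label{app:cons}

\subsubsection{Proof of Lemma \ref{lem:qual}}

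Say that sets $\Gamma_T\subset\R^d\times\R^d$ \emph{approach $\Q$} if every point $(v,\Q(v))$, $v\in\Bs$, is a limit of points $(v_T,z_T)\in\Gamma_T$. We claim that, for such sets,
\begin{equation}\label{eq:claim}
w_T\to w\in\Bs\ \text{ and }\ \langle z-y_T,v-w_T\rangle\ge0\ \text{ for all }(v,z)\in\Gamma_T
\quad\Longrightarrow\quad y_T\to\Q(w).
\end{equation}
Otherwise, along a subsequence, $y_T-\Q(w)=\lambda_Te_T$ with $\lambda_T\ge\epsilon>0$ and unit vectors $e_T\to e$. By (F2), there is $s>0$ such that $v:=w+se\in\Bs$ and $\|\Q(v)-\Q(w)\|<\epsilon$. Take $(v_T,z_T)\in\Gamma_T$ tending to $(v,\Q(v))$. Since $\langle e_T,v_T-w_T\rangle\to s>0$, for large $T$,
\[
\epsilon\langle e_T,v_T-w_T\rangle\le\langle y_T-\Q(w),v_T-w_T\rangle\le\langle z_T-\Q(w),v_T-w_T\rangle .
\]
In the limit, $\epsilon s\le s\|\Q(v)-\Q(w)\|$, a contradiction.

The optimal couplings $\hat\pi_T$ are tight, so they converge weakly to $\pi$ by (F1). The graph of $\Q$ over $\Bs$ lies in the support of $\pi$, so the supports of $\hat\pi_T$ approach $\Q$. Apply \eqref{eq:claim} to these supports, to gridpoints $w_T\to w$, and to $y_T=\hQ_T(w_T)$; the required inequality holds by averaging. This shows that the graphs of $\hQ_T$ approach $\Q$. Applying \eqref{eq:claim} to these graphs gives $\hQ_T(w_T)\to\Q(w)$ for \emph{every} sequence $w_T\to w\in\Bs$. As $\Q$ is continuous, this is uniform convergence on compact sets.\hfill$\square$

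\subsubsection{Proof of Theorem \ref{thm:cons}}

For bounded continuous $f$, let
\[
\hat r_f(x):=\frac1{(T-2)h^d}\sum_{t=1}^{T-2}K_tf(X_{t+1}),\qquad A_hg(x):=\int K(v)g(x+hv)\dd v .
\]
The function $\hat r_f$ does not involve $X_T$. The omitted term $t=T-1$ is uniformly $O(1/(Th^d))$, so $\hP_xf=\{\hat r_f(x)+o(1)\}/\{\hat r_1(x)+o(1)\}$ when $S>0$, uniformly in $x$. We have $\E\hat r_f(x)=A_hr_f(x)$, and summing \eqref{eq:cov} gives, uniformly in $x$,
\begin{equation}\label{eq:var}
\operatorname{Var}\hat r_f(x)\lesssim\frac{A_hp_1(x)}{Th^d}\ \text{ in case (a)},\qquad
\operatorname{Var}\hat r_f(x)\lesssim\frac1{Th^{2d}}\ \text{ in case (b)}.
\end{equation}

(i) By dominated convergence, $A_hr_f(x)\to r_f(x)$, including for $r_1=p_1$. Hence $\hat r_f(x)\to r_f(x)$ and $\hP_xf\to\rP_xf$ in probability. Let $f$ range over a countable convergence-determining family. Every subsequence then has a further subsequence along which $\hP_x\to\rP_x$ weakly a.s., and Lemma~\ref{lem:qual} concludes.

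(ii) Let $X'$ have density $p_1$ and be independent of the process. For integrable $g$, $A_hg\to g$ in $L^1(\R^d)$, so $A_hg(X')\to g(X')$ in probability. With \eqref{eq:var} and Chebyshev's inequality given $X'$, this shows that the events $E_T:=\{|\hat r_f(X')-r_f(X')|>\epsilon\}$ satisfy $\PP(E_T)\to0$. By the Markov property, and because $p_1(X_T)>0$ a.s.,
\[
\PP\big(|\hat r_f(X_T)-r_f(X_T)|>\epsilon\big)=\E[L_T\mathbf 1_{E_T}],\qquad L_T:=\frac{p(X'|X_{T-1})}{p_1(X')} .
\]
The $L_T$ are identically distributed with mean one, hence uniformly integrable, so the right-hand side tends to zero. Since the law of $p_1(X_T)>0$ does not depend on $T$, we get $\hP_{X_T}f-\rP_{X_T}f\to0$ in probability. By stationarity, we may take the sample to be $X_{1-T},\dots,X_0$. The target is then $\rP_{X_0}$ for every $T$, and the subsequence argument of (i) applies.\hfill$\square$

\subsection{Convergence rates}\label{app:rates}

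\subsubsection{Proof of Lemma \ref{lem:stab}}

For a convex $R$-Lipschitz function $g$ on $\R^d$, put
\[
g^*(y):=\sup_{u\in\B}\{\langle u,y\rangle-g(u)\},\qquad G_g(u,y):=g(u)+g^*(y)-\langle u,y\rangle .
\]
The function $g^*$ is convex and $1$-Lipschitz. For $u\in\B$, the gap $G_g(u,y)$ is nonnegative, and it vanishes if $y\in\partial g(u)$.

The potential $\varphi$ of $\rP$ is $R$-Lipschitz. We extend it to $\R^d$ as a convex $R$-Lipschitz function; then $G_\varphi=0$ $\pi$-a.s. Let $y_j$ be the atoms of $\hP$. Linear programming duality gives numbers $b_j$ such that the maximum in $\hat\varphi(u):=\max_j\{\langle u,y_j\rangle-b_j\}$ is attained at $j$ whenever $\hat\pi$ charges $(u,y_j)$. Thus $\hat\varphi$ is convex and $R$-Lipschitz, and $G_{\hat\varphi}=0$ $\hat\pi$-a.s. The inner products cancel in $G_\varphi-G_{\hat\varphi}$, so
\begin{align}
\int G_\varphi\dd\hat\pi\le\int(G_\varphi-G_{\hat\varphi})\dd(\hat\pi-\pi)
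&=(\muk-\mu_d)(\varphi-\hat\varphi)+(\hP-\rP)(\varphi^*-\hat\varphi^*)\notag\\
&\le2R\,d_\cC(\muk,\mu_d)+2\,d_\cC(\hP,\rP).\label{eq:gap}
\end{align}

Choose $r>0$ such that the closed $r$-neighborhood of $\cK$ lies in $\Bs$. By (F2), $\|\nabla^2\varphi\|\le L$ there for some $L>0$. Let $c:=\min\{1/L,r/(2R)\}$. For $u\in\cK$ and \emph{any} $y\in\BR$, the vector $w:=c(y-\Q(u))$ has norm at most $r$. Testing the supremum that defines $\varphi^*(y)$ at $u+w$ gives
\[
G_\varphi(u,y)\ge\langle w,y\rangle+\varphi(u)-\varphi(u+w)
\ge\langle w,y-\Q(u)\rangle-\frac L2\|w\|^2\ge\frac c2\|y-\Q(u)\|^2 .
\]
By Jensen's inequality, therefore,
\[
\int_\cK\|\hQ-\Q\|^2\dd\muk\le\int_{\cK\times\R^d}\|y-\Q(u)\|^2\dd\hat\pi(u,y)\le\frac2c\int G_\varphi\dd\hat\pi,
\]
and \eqref{eq:gap} concludes.\hfill$\square$

\subsubsection{Proof of Lemma \ref{lem:mart}}

Let $V:=\sum_{t<T}K_t^2$, so that $\E V\le\|K\|_\infty n$. Suppose $|g|\le\epsilon$ on $\BR$. Given $\mathcal F_{\le t}$, the weight $K_t$ is known, and the $t$-th term of $M(g)$ is centered and lies in an interval of length $2\epsilon K_t$. Hoeffding's lemma states that a centered variable $\xi$ with values in an interval of length $2a$ satisfies $\E e^{\lambda\xi}\le e^{\lambda^2a^2/2}$. Successive conditioning thus gives
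\[
\E\exp\big\{\pm\lambda M(g)-\lambda^2\epsilon^2V/2\big\}\le1,\qquad\lambda>0 .
\]
Given $N$ such functions $g_1,\dots,g_N$, add these $2N$ inequalities and use Jensen's inequality to get $\lambda\E\max_i|M(g_i)|-\lambda^2\epsilon^2\E V/2\le\log(2N)$. Optimizing over $\lambda$,
\begin{equation}\label{eq:max}
\E\max_{i\le N}|M(g_i)|\le\epsilon\sqrt{2\|K\|_\infty\,n\log(2N)} .
\end{equation}

Take the nets of (F3) at the scales $\epsilon_j:=R2^{-j}$, with the net $\{0\}$ for $j=0$. Let $f_j$ be an element of the $j$-th net nearest to $f\in\cC$, and write $f=(f-f_J)+\sum_{j=1}^J(f_j-f_{j-1})$. We have $|M(f-f_J)|\le2\epsilon_JS$. The differences $f_j-f_{j-1}$ are bounded by $3\epsilon_j$ on $\BR$, and there are at most $\exp(2C_d2^{jd/2})$ of them. By \eqref{eq:max},
\[
\E\sup_{f\in\cC}|M(f)|\le C\Big\{n2^{-J}+\sqrt n\sum_{j=1}^J2^{j(d/4-1)}\Big\}.
\]
Choose $J=\lceil(2/d)\log_2n\rceil$. The first term is at most $n^{1-2/d}$. The sum is of order $1$, $\log n$, or $n^{1/2-2/d}$ according as $d<4$, $d=4$, or $d>4$.\hfill$\square$

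\subsubsection{Proof of Theorem \ref{thm:rates}}

By Lemma \ref{lem:stab}, it suffices to prove \eqref{eq:law}. The density $p_{1,2}(z,\cdot)$ puts no mass outside $\BR$ for a.e.\ $z$, and hence, by Fatou's lemma, for all $z$ near $x$. By Assumption~\ref{A:rate}, the functions $p_1(z)=\int p_{1,2}(z,y)\dd y$ and $\rP_zf=\int f(y)p_{1,2}(z,y)\dd y/p_1(z)$ are therefore $C^{1,1}$ near $x$, uniformly in $f\in\cC$. So there are uniformly bounded vectors $a_f$ such that
\begin{equation}\label{eq:taylor}
|p_1(z)-p_1(x)|\lesssim\|z-x\|,\qquad
\sup_{f\in\cC}\big|\rP_{X_t}f-\rP_xf-\langle a_f,X_t-x\rangle\big|\lesssim\|X_t-x\|^2\quad\text{a.s.}
\end{equation}
These bounds follow from Taylor's formula near $x$, and from boundedness away from $x$. In particular, $n:=\E S=(T-1)h^d\int K(v)p_1(x+hv)\dd v\sim p_1(x)Th^d$.

Write $\Delta:=d_\cC(\hP_x,\rP_x)\le2R$ and $W:=\sum_{t<T}K_t(X_t-x)$. By \eqref{eq:NW}, also when $S=0$,
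\[
S\,(\hP_xf-\rP_xf)=M(f)+\sum_{t<T}K_t(\rP_{X_t}f-\rP_xf).
\]
Since $n\Delta\le S\Delta+2R|S-n|$, this identity and \eqref{eq:taylor} yield
\begin{equation}\label{eq:master}
n\Delta\lesssim\sup_{f\in\cC}|M(f)|+|S-n|+\|W-\E W\|+\|\E W\|+\sum_{t<T}K_t\|X_t-x\|^2 .
\end{equation}

The first term has expectation $O(n\omega_d(n))$ by Lemma~\ref{lem:mart}. By \eqref{eq:cov} and the summability of $\rho$, the variances of $S$ and of the coordinates of $W$ are $O(T\,\E K_1^2)=O(n)$. The next two terms thus have expectation $O(\sqrt n)$. For the last two, $\int vK(v)\dd v=0$, \eqref{eq:taylor}, and the second moment of $K$ give
\begin{align*}
\|\E W\|&=(T-1)h^{d+1}\Big\|\int vK(v)\{p_1(x+hv)-p_1(x)\}\dd v\Big\|\lesssim nh^2,\\
\E\sum_{t<T}K_t\|X_t-x\|^2&=(T-1)h^{d+2}\int\|v\|^2K(v)p_1(x+hv)\dd v\lesssim nh^2 .
\end{align*}
Dividing \eqref{eq:master} by $n$, we obtain $\E\Delta\lesssim\omega_d(n)+n^{-1/2}+h^2\lesssim\gamma(T,h,d)$.\hfill$\square$

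\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Azuma, K. (1967). Weighted sums of certain dependent random variables. \emph{T\^ohoku Math.\ J.} 19, 357--367.
\item Bronshtein, E.\,M. (1976). $\varepsilon$-entropy of convex sets and functions. \emph{Siberian Math.\ J.} 17, 393--398.
\item Carlier, G. (2023). Fenchel--Young inequality with a remainder and applications to convex duality and optimal transport. \emph{SIAM J.\ Optim.} 33.
\item Chernozhukov, V., Galichon, A., Hallin, M., and Henry, M. (2017). Monge--Kantorovich depth, quantiles, ranks and signs. \emph{Ann.\ Statist.} 45, 223--256.
\item Deb, N., Ghosal, P., and Sen, B. (2021). Rates of estimation of optimal transport maps using plug-in estimators via barycentric projections. \emph{NeurIPS} 34.
\item del Barrio, E. and Gonz\'alez-Sanz, A. (2024). Regularity of center-outward distribution functions in non-convex domains. \emph{Adv.\ Nonlinear Stud.} 24; arXiv:2303.16862.
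\item del Barrio, E., Gonz\'alez-Sanz, A., and Hallin, M. (2020). A note on the regularity of optimal-transport-based center-outward distribution and quantile functions. \emph{J.\ Multivariate Anal.} 180, 104671.
\item del Barrio, E., Gonz\'alez-Sanz, A., and Hallin, M. (2022). Nonparametric multiple-output center-outward quantile regression. arXiv:2204.11756.
\item Delattre, S. and Ga\"iffas, S. (2011). Nonparametric regression with martingale increment errors. \emph{Stochastic Process.\ Appl.} 121; arXiv:1010.6209.
\item Fan, J., Jiang, B., and Sun, Q. (2021). Hoeffding's inequality for general Markov chains and its applications to statistical learning. \emph{J.\ Mach.\ Learn.\ Res.} 22.
\item Figalli, A. (2018). On the continuity of center-outward distribution and quantile functions. \emph{Nonlinear Anal.} 177, 413--421.
\item Ford, W. (2026). Quantitative stability, coercivity and uniqueness of optimal transport plans. arXiv:2609.35574.
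\item Ghosal, P. and Sen, B. (2022). Multivariate ranks and quantiles using optimal transport: consistency, rates and nonparametric testing. \emph{Ann.\ Statist.} 50, 1012--1037.
\item Gigli, N. (2011). On H\"older continuity-in-time of the optimal transport map towards measures along a curve. \emph{Proc.\ Edinb.\ Math.\ Soc.} 54, 401--409.
\item Gonz\'alez-Sanz, A., Hallin, M., and Yao, Y. (2025). Nonparametric vector quantile autoregression. arXiv:2510.03166.
\item Hallin, M., del Barrio, E., Cuesta-Albertos, J., and Matr\'an, C. (2021). Distribution and quantile functions, ranks and signs in dimension $d$: a measure transportation approach. \emph{Ann.\ Statist.} 49, 1139--1165.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J.\ Amer.\ Statist.\ Assoc.} 58, 13--30.
\item Koenker, R. and Xiao, Z. (2006). Quantile autoregression. \emph{J.\ Amer.\ Statist.\ Assoc.} 101, 980--990.
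\item Li, W. and Nochetto, R.\,H. (2021). Quantitative stability and error estimates for optimal transport plans. \emph{IMA J.\ Numer.\ Anal.} 41; arXiv:2004.05299.
\item McCann, R.\,J. (1995). Existence and uniqueness of monotone measure-preserving maps. \emph{Duke Math.\ J.} 80, 309--323.
\item Segers, J. (2022). Graphical and uniform consistency of estimated optimal transport plans. arXiv:2208.02508.
\item van de Geer, S. (2002). On Hoeffding's inequality for dependent random variables. In \emph{Empirical Process Techniques for Dependent Data}, 161--169. Birkh\"auser.
\item Zemel, Y. and Panaretos, V.\,M. (2019). Fr\'echet means and Procrustes analysis in Wasserstein space. \emph{Bernoulli} 25, 932--976.
\end{list}}

\end{document}
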